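\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\bZ}{\overline{\mathbb{Z}}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
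\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title[Mod 2 reciprocity and automorphy for the quintic Dwork family]
{A short proof of mod 2 reciprocity and automorphy for the quintic Dwork family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuzuki and Yamauchi identified the image of the mod 2 Galois representation of the mirror quintic with the Galois group of the trinomial $4x^5-5\psi x^4+1$, assumed irreducible. Over totally real fields they deduced that the representation comes from a Hilbert--Siegel cusp form of parallel weight three, after an extension of degree at most two. We give a shorter proof of both theorems. The representation is determined by one orbit count and the linear independence of characters, with no explicit resolution of singularities. The weight is adjusted by multiplying by the square of a theta series, with no quaternionic forms or Hida theory; this also removes a parity hypothesis on the base field. Over $\Q$, descents done by hand replace the machine computation of the ranks of two Jacobians.
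\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K\subset\bQ\subset\C$ be a number field, put $G_K=\Gal(\bQ/K)$, and fix an isomorphism $\bQ_2\simeq\C$. Congruences in $\bZ_2$ are taken modulo the maximal ideal. For a finite place $v$ we write $\F_v$ for the residue field, $q_v$ for its order, and $\Frob_v$ for a geometric Frobenius element.

An automorphy lifting theorem can be applied to a $p$-adic Galois representation only once its reduction is known to be automorphic. In dimension greater than two this is rarely known. Tsuzuki and Yamauchi \cite{TY} established it for $p=2$ in a family of motives of rank four. The aim of this paper is to simplify the proofs of their two main theorems.

We first introduce the objects involved. Let $\psi\in K$ with $\psi^5\ne1$. The mirror $W_\psi$ of the Dwork quintic $X_0^5+\cdots+X_4^5=5\psi X_0\cdots X_4$ is a smooth projective threefold with third Betti number $4$. It is obtained by Batyrev's toric construction \cite{Ba}, recalled in Section \ref{local}, as a compactification of
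\begin{equation}\label{U}
U_\psi:\quad x_1+x_2+x_3+x_4+\frac1{x_1x_2x_3x_4}-5\psi=0\quad\text{in }\mathbb G_m^4 .
\end{equation}
Take a $G_K$-stable lattice in $H^3_{\rm et}(W_{\psi,\bQ},\Q_2)$ on which the cup product is perfect. Its reduction is a representation
$$\br_{\psi,2}:G_K\lra\GSp_4(\F_2).$$
As in \cite{TY}, we identify $\GSp_4(\F_2)$ with $S_6$ by letting $S_6$ act on the even subsets of six letters, taken modulo complements. Put
$$f_\psi(x)=4x^5-5\psi x^4+1 .$$
Its discriminant is $2^85^5(1-\psi^5)$. We write $K_f$ for the splitting field of a polynomial $f$ over $K$. Up to conjugacy, the transitive subgroups of $S_5$ are $C_5$, $D_{10}$, $F_{20}=C_4\ltimes C_5$, $A_5$ and $S_5$.

\begin{thm}[Theorem \ref{global}, Proposition \ref{module}, and Theorem \ref{overQ}]\label{image}
Suppose that $f_\psi$ is irreducible over $K$. Then $\br_{\psi,2}$ is isomorphic to the representation of $G_K$ on the even subsets of the roots of $f_\psi$. Moreover:
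\begin{enumerate}
\item ${\rm Im}(\br_{\psi,2})\simeq\Gal(K_{f_\psi}/K)$, a subgroup of $S_5$ of order divisible by five, and no element of ${\rm Im}(\br_{\psi,2})$ has type $(3,3)$ in $S_6$;
\item $\br_{\psi,2}$ is irreducible over $\F_2$. It is absolutely irreducible if its image is $F_{20}$, $A_5$ or $S_5$, and is not if its image is $C_5$ or $D_{10}$;
\item if $K=\Q$, the image is $S_5$ for $\psi\ne0$ and $F_{20}$ for $\psi=0$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{TY}. We keep one idea from the original proof: when the coordinates of $U_\psi$ are permuted cyclically, the fixed points are the roots of $f_\psi$. To pass from $U_\psi$ to $W_\psi$, Tsuzuki and Yamauchi construct an equivariant triangulation with $125$ simplices on each facet, and use the birational invariance of point counts of Calabi--Yau varieties. They then recover the image from the traces by studying a compositum of two fields and the subgroups of $S_6$. Yamauchi \cite{Ya} has since treated trinomials of degree $2^m+1$ with full symmetric Galois group, again by toric geometry and group theory. The result also fits the pattern of congruences between hypergeometric motives described in \cite{RRV}.

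Both of these steps can be avoided. The number of points on the boundary of $W_\psi$ is a polynomial in $q_v$, so the boundary changes the mod 2 trace by a constant. The constant is found by evaluating at the identity of $G_K$. Next, a simple module is determined by its dimension and its trace, even in characteristic two. This gives the representation itself, and (1) and (2) follow at once. For (3), \cite{TY} uses Magma to find the ranks of Jacobians of dimensions four and two. We use two elliptic curves over $\Q$ and a descent in the manner of Dirichlet, all by hand.

\begin{thm}[Theorems \ref{A5}, \ref{F20}, and \ref{global}]\label{automorphy}
Let $K=F$ be totally real, and let $f_\psi$ be irreducible over $F$ with Galois group $F_{20}$, $A_5$ or $S_5$. Suppose that every complex conjugation acts on the roots with type $(2,2)$, or equivalently that $\sigma(\psi)<1$ for every $\sigma:F\hookrightarrow\R$. Put $M=F(\sqrt{5(1-\psi^5)})$ in the case $S_5$, and $M=F$ in the other cases. Then $M$ is totally real, and there is a holomorphic Hilbert--Siegel Hecke eigen cusp form $h$ for $\GSp_4(\A_M)$ of parallel weight three with
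$$\br_{\psi,2}|_{G_M}\simeq\br_{h,2}\quad\text{over }\bF_2 .$$
\end{thm}

This is \cite[Theorem 1.2]{TY}, without the hypothesis made there that $[F:\Q]$ is even in the case $A_5$. For $A_5$ we follow the route of \cite{TY}: find a Hilbert form of weight one, move to weight two, and take the symmetric cube. In \cite{TY} the middle step uses powers of the Hasse invariant, the Jacquet--Langlands correspondence in both directions, and a change of weight for quaternionic forms. Boxer, Calegari, Gee and Pilloni \cite[Section 8]{BCGP2}, who begin as we do with Tate's lifting theorem, use Hida theory for it (see the account in \cite{Gee}). We multiply by $\theta^2\equiv1$. Raising the weight by a form congruent to $1$ is the device of Deligne and Serre \cite{DS}; see \cite{Wi} for totally real fields. Since $A_5$ is perfect, we need the congruence only at principal primes, where it can be read off from one Fourier expansion.

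For $F_{20}$, \cite{TY} uses a second change of weight and a theta lift. We induce a single Hecke character which has the right infinity type from the start.

\begin{rmk}
The general theorems on automorphic forms that we use are stated in Section \ref{inputs}. The deep ones, namely the odd Artin conjecture, the symmetric cube lift and the descent to $\GSp_4$, are also used in \cite{TY} and \cite{BCGP2}. As in those papers, the descent rests on Arthur's classification; for the ingredients of the latter that were long outstanding, see the preprints \cite{AGIKMS} and \cite{HD}. Theorem \ref{image} uses none of this. We do not discuss the separate result on orthogonal automorphy, \cite[Theorem 1.3]{TY}.
\end{rmk}

The paper is arranged as follows. Section \ref{mod2} describes the mod 2 representation attached to a quintic, and Section \ref{auto} proves its automorphy. Section \ref{local} counts points on $W_\psi$ modulo 2. Section \ref{monodromy} identifies $\br_{\psi,2}$ and proves both theorems, apart from Theorem \ref{image}(3), which is treated in Section \ref{dioph}. A reader interested only in the Galois image can skip Section \ref{auto}.

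\section{Mod 2 Galois representations attached to quintics}\label{mod2}

\subsection{Traces}
The following lemma is a form of the classical linear independence of irreducible characters.

\begin{lem}\label{trace}
Let $k$ be $\F_2$ or $\bF_2$, and let $G$ be a group. Let $V$ and $V'$ be $k[G]$-modules of the same finite dimension with $\tr(g|V)=\tr(g|V')$ for all $g\in G$. If $V$ is simple, then $V'\simeq V$.
\end{lem}
\begin{proof}
The ring $D=\End_G(V)$ is a finite separable field extension of $k$. So some $D$-linear endomorphism $e$ of $V$ has trace $1$ over $k$. Suppose that $V$ is not a composition factor of $V'$. By the density theorem, some $a\in k[G]$ acts as $e$ on $V$ and as $0$ on every composition factor of $V'$. Then $\tr(a|V)=1$ and $\tr(a|V')=0$, a contradiction. Hence $V$ is a composition factor of $V'$, and the two have the same dimension.
\end{proof}

\subsection{Even subsets of five roots}
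Let $f\in K[x]$ be an irreducible quintic with set of roots $R$. For $g\in G_K$, let $n_f(g)$ be the number of roots fixed by $g$. The subsets of $R$ of even cardinality form a submodule $V_f\subset\F_2^R$ of dimension four. Since $\F_2^R=V_f\oplus\F_2$, we have
\begin{equation}\label{trV}
\tr(g|V_f)=n_f(g)+1\quad\text{in }\F_2 .
\end{equation}

\begin{prop}\label{module}
Put $G=\Gal(K_f/K)\subset S_5$.
\begin{enumerate}
\item $V_f$ is a faithful simple $\F_2[G]$-module, and every element of order three fixes a non-zero vector.
\item $V_f$ is absolutely irreducible if and only if $G$ is $F_{20}$, $A_5$ or $S_5$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A permutation of $R$ which preserves every pair is trivial. The group $G$ contains a $5$-cycle, whose characteristic polynomial $t^4+t^3+t^2+t+1$ is irreducible over $\F_2$. A $3$-cycle fixes the complementary pair.

(2) The groups $C_5$ and $D_{10}$ have an abelian subgroup of index at most two, so their absolutely irreducible representations have dimension at most two. The other three groups are doubly transitive. For them, the stabilizer of a root $\alpha$ fixes exactly two vectors of $V_f$, namely $\emptyset$ and $R\setminus\{\alpha\}$. These form a vector space over the field $\End_G(V_f)$, which must therefore be $\F_2$.
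\end{proof}

\section{Automorphy}\label{auto}
In this section $M$ is any totally real field, with ring of integers $\cO$ and different $\mathfrak d$. A bar over a $2$-adic representation denotes its semisimplified reduction.

\subsection{Automorphic Galois representations}\label{inputs}
Let $I_n$ be the representation of the Weil group of $\R$ induced from the character $(z/|z|)^n$ of $\C^\times$. A Hilbert newform of parallel weight two generates a unitary cuspidal representation $\pi$ of $\GL_2(\A_M)$ with parameter $I_1$ at every infinite place. We then say that $\pi$ has weight two. Its central character has finite order and is trivial at infinity. We write $t(\pi_v)$ for the Satake parameter. In $L$-functions of automorphic representations we omit a sufficiently large finite set of places.

We use the following results.
\begin{enumerate}
\item[(A)] (\cite[Th\'eor\`eme 0.3]{PS}, \cite[Theorem 2]{Sa}.) Every irreducible, totally odd Artin representation $G_M\to\GL_2(\C)$ is attached to a Hilbert newform of parallel weight one.
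\item[(B)] (\cite{Ta}.) If $\pi$ has weight two, there is a semisimple $\rho_\pi:G_M\to\GL_2(\bQ_2)$ such that, for almost all $v$, $\tr\rho_\pi(\Frob_v)$ is the $T_v$-eigenvalue $a_v(\pi)=q_v^{1/2}\tr t(\pi_v)$.
\item[(C)] (\cite{GJ}, \cite[Theorem 6.1]{KS}.) For cuspidal $\pi$ on $\GL_2$, the lifts $\Ad\pi$ and $\Sym^3\pi$, defined at every place by the local correspondence, are automorphic on $\GL_3$ and $\GL_4$. Both are cuspidal, unless $\pi$ or $\Ad\pi$ is isomorphic to its twist by a non-trivial character.
\item[(D)] (\cite[Chapter 3, Section 6]{AC}, \cite{He}.) A unitary Hecke character of a cyclic extension $E/M$ has an automorphic induction to $\GL_{[E:M]}(\A_M)$, compatible with induction of parameters at every place. It is cuspidal if the Galois conjugates of the character are distinct.
\item[(E)] (\cite{GT}, in the form \cite[Theorem 2.9.3]{BCGP1}, and \cite[Theorem 3.1]{Mok}.) Let $\Pi$ be a unitary cuspidal representation of $\GL_4(\A_M)$ with parameter $I_1\oplus I_3$ at every infinite place. Suppose that $L(s,\Pi,\wedge^2\otimes\chi^{-1})$ has a pole at $s=1$, for a character $\chi$ of finite order which is trivial at infinity. Then $\Pi$ is the transfer of a holomorphic Hilbert--Siegel Hecke eigen cusp form $h$ of parallel weight three. Its Galois representation satisfies $\tr\rho_{h,2}(\Frob_v)=q_v^{3/2}\tr t(\Pi_v)$ for almost all $v$.
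\end{enumerate}
In (E), every member of the packet of $\Pi$ on $\GSp_4$ is automorphic, and $h$ comes from a member which is holomorphic at infinity.

Suppose that $V_f$ is absolutely irreducible. By \eqref{trV}, Chebotarev's theorem and Lemma \ref{trace}, the form $h$ in (E) satisfies $\br_{h,2}\simeq V_f\otimes\bF_2$ as soon as
\begin{equation}\label{goal}
q_v^{3/2}\tr t(\Pi_v)\equiv n_f(\Frob_v)+1\quad\text{for almost all }v.
\end{equation}

\subsection{Hilbert modular forms of weights one and two}
We refer to \cite[Sections 1--2]{Sh} and \cite{Ga} for Hilbert modular forms and theta series. For an integer $N\ge1$, let $\Gamma(N)$ be the group of matrices in $\GL_2(\cO)$ which are congruent to $1$ modulo $N$ and have totally positive determinant. Let $\mathcal S(N)$ be the space of cusp forms of parallel weight two on $\Gamma(N)$. Its elements have expansions $\sum a(\xi)e^{2\pi i\,{\rm Tr}(\xi z)}$, where $\xi$ runs over the totally positive elements of $(N\mathfrak d)^{-1}$. Among the adelic cusp forms of principal level $N$, the space $\mathcal S(N)$ consists of those supported on the identity component.

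Let $\mathcal P_N$ be the set of primes $v=(\varpi)$ with $\varpi$ totally positive and $\varpi\equiv1\bmod N$. These are the primes $v\nmid N$ which split completely in the narrow ray class field modulo $N$. For $v\in\mathcal P_N$ the operator $T_v$ preserves $\mathcal S(N)$. It is given by the matrices
$\left(\begin{smallmatrix}1&Nb\\0&\varpi\end{smallmatrix}\right)$, $b\in\cO/v$, and $\left(\begin{smallmatrix}\varpi&0\\0&1\end{smallmatrix}\right)$, so it acts on coefficients by
\begin{equation}\label{hecke}
a(\xi)\longmapsto a(\varpi\xi)+q_v\,a(\xi/\varpi).
\end{equation}

\begin{prop}\label{weight2}
Let $r:G_M\to\GL_2(\C)\simeq\GL_2(\bQ_2)$ be a totally odd Artin representation with projective image $A_5$. Then $\bar r$ has projective image $A_5$, and there is a $\pi$ of weight two such that $\br_\pi$ is the twist of $\bar r$ by a character.
\end{prop}
\begin{proof}
The kernel of reduction on the finite group $r(G_M)$ is a $2$-group. So the projective image of $\bar r$ is a non-solvable quotient of $A_5$, which proves the first claim.

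Write the Artin $L$-series of $r$ as $\sum c(\mathfrak a)\,{\rm N}\mathfrak a^{-s}$. Put $c(\xi)=c(\xi\cO)$ for $\xi\in\cO$, and $c(\xi)=0$ for $\xi\notin\cO$. Consider
$$g(z)=\sum_{0\ll\xi\in\cO}c(\xi)e^{2\pi i\,{\rm Tr}(\xi z)},\qquad
\theta(z)=\sum_{x\in\cO}e^{2\pi i\,{\rm Tr}(x^2z)} .$$
By (A), $g$ is a cusp form of parallel weight one, and $\theta^2$ is a modular form of parallel weight one. So $g\theta^2$ is a cusp form of weight two on the principal congruence subgroup of $\SL_2(\cO)$ of some level $N_0$. By Chevalley's theorem \cite[Th\'eor\`eme 1]{Ch}, there is a multiple $N$ of $N_0$ such that each unit congruent to $1$ modulo $N$ is the square of a unit congruent to $1$ modulo $N_0$. Scalar matrices act trivially in weight two, so $g\theta^2\in\mathcal S(N)$. We may assume that $2\mathfrak d$ and the conductor of $r$ divide $N$.

Pairing $x$ with $-x$ shows that $\theta\equiv1$, so $g\theta^2\equiv g$ coefficient by coefficient. For $v=(\varpi)\in\mathcal P_N$ we have $\det r(\Frob_v)=1$, and the Euler product gives
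$$c(\varpi\xi)+c(\xi/\varpi)=c(v)c(\xi).$$
Since $q_v$ is odd, \eqref{hecke} shows that $T_v(g\theta^2)\equiv c(v)\,g\theta^2$. Also $g\theta^2\not\equiv0$, because $c(1)=1$.

Let $A$ be the ring of integers of a finite extension of $\Q_2$ containing all $c(\mathfrak a)$. The forms in $\mathcal S(N)$ with coefficients in $A$ make up a free $A$-module of finite rank, since finitely many coefficients determine a form. By \eqref{hecke} this module is stable under the commuting operators $T_v$, $v\in\mathcal P_N$. On such a module, a system of eigenvalues modulo the maximal ideal lifts to characteristic zero \cite[Lemme 6.11]{DS}. The adelic cusp forms of level $N$ are spanned by eigenforms, so we obtain a $\pi$ of weight two with $a_v(\pi)\equiv c(v)$ for all $v\in\mathcal P_N$.

Let $H$ be the narrow ray class field modulo $N$. By Chebotarev's theorem, $\br_\pi$ and $\bar r$ have the same trace on $G_H$. As $H/M$ is abelian and $A_5$ is perfect, $\bar r|_{G_H}$ still has projective image $A_5$, and so is irreducible. By Lemma \ref{trace} and Schur's lemma, ${\rm Hom}_{G_H}(\bar r,\br_\pi)$ is a line. The group $G_M$ acts on it by a character $\bar\eta$, and $\br_\pi\simeq\bar r\otimes\bar\eta$.
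\end{proof}

\subsection{Mod 2 automorphy}
Let $f\in M[x]$ be an irreducible quintic such that every complex conjugation acts on its roots with type $(2,2)$.

\begin{thm}\label{A5}
If $\Gal(M_f/M)=A_5$, then $V_f\otimes\bF_2\simeq\br_{h,2}$ for a holomorphic Hilbert--Siegel Hecke eigen cusp form $h$ over $M$ of parallel weight three.
\end{thm}
\begin{proof}
Embed $A_5$ in $\PGL_2(\C)$. By Tate's theorem \cite[Section 6]{Se}, the resulting projective representation of $G_M$ lifts to an Artin representation $r$. It sends each complex conjugation to a non-scalar involution, so it is totally odd. Take $\pi$ as in Proposition \ref{weight2}.

The character $\det\br_\pi$ has odd order, so it has a square root. After twisting $\pi$ by a Teichm\"uller lift, we may assume that $\det\br_\pi=1$. Since $\SL_2(\bF_2)$ injects into $\PGL_2(\bF_2)$, $\br_\pi$ is now a faithful representation of $\Gal(M_f/M)$. An element $\gamma$ of order $1$ or $2$ has trace $0$. One of order $3$ or $5$ has trace $\zeta+\zeta^{-1}$, where $\zeta\in\bF_2^\times$ has the same order. Thus:
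$$\begin{array}{c|cccc}
\text{order of }\gamma&1&2&3&5\\ \hline
\tr\br_\pi(\gamma)&0&0&1&\text{in }\F_4\setminus\F_2\\
n_f(\gamma)&5&1&2&0
\end{array}$$
In every case $(\tr\br_\pi(\gamma))^3=n_f(\gamma)+1$. Put $\Pi=\Sym^3\pi$, and let $\omega$ be the central character of $\pi$. Then
$$q_v^{3/2}\tr t(\Pi_v)=a_v(\pi)^3-2\omega(v)q_va_v(\pi)\equiv a_v(\pi)^3,$$
which gives \eqref{goal}.

It remains to check the hypotheses of (E). If $\pi$ or $\Ad\pi$ had a non-trivial self-twist, then $\rho_\pi$ or its three-dimensional adjoint would be induced from a character of a cyclic extension. The image of $\br_\pi$ would then be solvable. So $\Pi$ and $\Ad\pi$ are cuspidal by (C). At infinity, $\Sym^3I_1=I_1\oplus I_3$. Finally, the Clebsch--Gordan formula gives
$$L(s,\Pi,\wedge^2\otimes\omega^{-3})\,L(s,\Ad\pi)=L(s,\Ad\pi\times\Ad\pi).$$
As $\Ad\pi$ is cuspidal and self-dual, $L(s,\Ad\pi)$ is entire and the right side has a pole at $s=1$ \cite{JS}. So (E) applies with $\chi=\omega^3$.
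\end{proof}

\begin{thm}\label{F20}
The conclusion of Theorem \ref{A5} also holds if $\Gal(M_f/M)=F_{20}$.
\end{thm}
\begin{proof}
Let $E$ be the fixed field of $C_5$, so that $\Gal(E/M)=\langle\gamma\rangle$ is cyclic of order four. Every complex conjugation maps to $c=\gamma^2$. Hence $E$ is a CM field, and its maximal real subfield $E^+$ is quadratic over $M$. The four non-trivial characters of $C_5$ occur in $V_f\otimes\bF_2$, and $\gamma$ permutes them cyclically. If $\bar\kappa$ is one of them, then
$$V_f\otimes\bF_2\simeq\Ind_{G_E}^{G_M}\bar\kappa,\qquad\bar\kappa\bar\kappa^c=1 .$$

We lift $\bar\kappa$ by a standard construction (compare \cite[Section 4.1]{CHT}). Let $C_{E^+}\subset C_E$ be the idele class groups, and let $\epsilon$ be the quadratic character of $C_{E^+}$ attached to $E$. Let $B\subset C_E$ be the product of the unit circles at the infinite places. Above each real place of $M$ there are two places of $E$. Define a character of $B$ by $z\mapsto z$ at one of them and $z\mapsto z^3$ at the other. It agrees with $\epsilon$ on $B\cap C_{E^+}=\prod\{\pm1\}$. Since $B$ is compact, the two characters define a character of the closed subgroup $BC_{E^+}$. Extend it to a unitary character $\mu$ of $C_E$.

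The character $\mu|\cdot|^{-3/2}$ is algebraic. Let $\bar\mu$ be the reduction of its $2$-adic Galois character. We have $\mu\mu^c=\epsilon\circ{\rm N}_{E/E^+}=1$, and the cyclotomic character is trivial modulo $2$, so $\bar\mu\bar\mu^c=1$. The Teichm\"uller lift $\eta$ of $\bar\kappa\bar\mu^{-1}$ therefore satisfies $\eta\eta^c=1$. As $\eta$ has odd order, it is trivial on $C_{E^+}$, and it is trivial on the connected group $B$. Replacing $\mu$ by $\mu\eta$, we may assume that $\bar\mu=\bar\kappa$.

Let $\Pi$ be the automorphic induction of $\mu$, given by (D). By construction it satisfies \eqref{goal} and has parameter $I_1\oplus I_3$ at infinity. It is cuspidal, since the conjugates of $\mu$ have different infinity types. The induction of $\mu$ to $E^+$ has determinant $\epsilon\cdot\mu|_{C_{E^+}}=1$. Hence $\wedge^2\Ind_E^M\mu=\Ind_{E^+}^M1\oplus\Ind_E^M(\mu\mu^\gamma)$, and
$$L(s,\Pi,\wedge^2)=\zeta_{E^+}(s)\,L(s,\mu\mu^\gamma).$$
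The $L$-function of a unitary Hecke character does not vanish at $s=1$. So (E) applies with $\chi=1$.
\end{proof}

\section{Local point counts modulo 2}\label{local}

\subsection{The toric boundary}
Let $\ell$ be the Laurent polynomial in \eqref{U}. Its Newton polytope $\Delta$ is the simplex with vertices $e_1,\dots,e_4$ and $-e_1-\cdots-e_4$. The origin is an interior point, and any four vertices form a basis of $\Z^4$. By definition, $W_\psi$ is the closure of $U_\psi$ in the toric variety of a fan $\Sigma$ refining the normal fan of $\Delta$. The fan is chosen so that $W_\psi$ is a smooth projective Calabi--Yau threefold \cite[Section 4.2]{Ba}. The choice plays no role below.

\begin{lem}\label{boundary}
There is a polynomial $P\in\Z[t]$ such that
$$\#W_\psi(\F_v)=\#U_\psi(\F_v)+P(q_v)\quad\text{for almost all }v.$$
\end{lem}
\begin{proof}
The boundary of the toric variety is the disjoint union of the split tori $O_\sigma={\rm Spec}\,K[\sigma^\perp\cap\Z^4]$, where $\sigma$ runs over the non-zero cones of $\Sigma$. The linear forms in the relative interior of $\sigma$ attain their minimum over $\Delta$ on one proper face. Let $u_0,\dots,u_d$ be its vertices. The function $x^{-u_0}\ell$ is regular on the affine chart of $\sigma$, and its restriction to $O_\sigma$ is
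$$1+z_1+\cdots+z_d,\qquad z_i=x^{u_i-u_0}.$$
In the same way its restriction to every other orbit of the chart is non-zero. Thus it vanishes on no boundary divisor, and its zero set in the chart is $W_\psi$.

The vectors $u_i-u_0$ are part of a basis of $\Z^4$, hence part of a basis of $\sigma^\perp\cap\Z^4$. So $W_\psi\cap O_\sigma$ is given by $1+z_1+\cdots+z_d=0$ in a torus with coordinates $z_1,\dots,z_n$. This equation cuts each coordinate subspace of $\A^n$ in an affine space or in the empty set, in the same way over every field. By inclusion and exclusion, the number of its solutions in $(\F_v^\times)^n$ is an integral polynomial in $q_v$. Now sum over $\sigma$.
\end{proof}

\subsection{The trace of Frobenius}
Let $n_v$ be the number of roots of $f_\psi$ in $\F_v$.

\begin{prop}\label{congruence}
There is a constant $\beta\in\F_2$ such that $\tr\br_{\psi,2}(\Frob_v)=n_v+\beta$ for almost all $v$.
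\end{prop}
\begin{proof}
We discard finitely many $v$, including those above $2$. Let $t_i\in\Z_2$ be the trace of $\Frob_v$ on $H^i_{\rm et}(W_{\psi,\bQ},\Q_2)$. The hard Lefschetz theorem gives $t_{6-i}=q_v^{3-i}t_i\equiv t_i$ for $i<3$. By the trace formula and Lemma \ref{boundary},
$$t_3\equiv\#W_\psi(\F_v)\equiv\#U_\psi(\F_v)+P(1)\pmod2 .$$
As in \cite[Section 5]{TY}, let $C_4$ permute the coordinates of $U_\psi$ cyclically. Every orbit other than a fixed point has even length. The fixed points are the $(x,x,x,x)$ with $4x+x^{-4}=5\psi$, that is, with $f_\psi(x)=0$. Hence $\#U_\psi(\F_v)\equiv n_v\pmod 2$.
\end{proof}

\section{The global image}\label{monodromy}

\begin{thm}\label{global}
If $f_\psi$ is irreducible over $K$, then $\br_{\psi,2}\simeq V_{f_\psi}$.
\end{thm}
\begin{proof}
By Proposition \ref{congruence} and Chebotarev's theorem,
$$\tr\br_{\psi,2}(g)=n_{f_\psi}(g)+\beta\quad\text{for all }g\in G_K.$$
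For $g=1$ this reads $4=5+\beta$ in $\F_2$, so $\beta=1$. By \eqref{trV}, the four-dimensional representations $\br_{\psi,2}$ and $V_{f_\psi}$ have the same trace. The second is simple by Proposition \ref{module}, so Lemma \ref{trace} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}(1), (2)]
An element of type $(3,3)$ in $S_6\simeq\GSp_4(\F_2)$ has order three and characteristic polynomial $(t^2+t+1)^2$, so it fixes no non-zero vector. All the claims now follow from Theorem \ref{global} and Proposition \ref{module}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{automorphy}]
At a real place $\sigma$, the reciprocal polynomial $x^5-5\sigma(\psi)x+4$ has one or three real roots, by Rolle's theorem. It has one exactly when its discriminant is positive. So complex conjugation has type $(2,2)$ exactly when $\sigma(\psi)<1$, and $M$ is totally real. In the case $S_5$, the field $M$ is generated by the square root of the discriminant. Hence the Galois group of $f_\psi$ over $M$ is always $A_5$ or $F_{20}$. Combine Theorem \ref{global} with Theorem \ref{A5} or Theorem \ref{F20}.
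\end{proof}

\begin{rmk}
In the twisted family of \cite[Section 8]{TY}, the term $(x_1x_2x_3x_4)^{-1}$ of \eqref{U} has a coefficient $\phi\in K^\times$. This only rescales the $z_i$ in Lemma \ref{boundary}, and replaces $f_\psi$ by $4x^5-5\psi x^4+\phi$. So Theorem \ref{global} holds for the smooth fibres of that family, and Theorems \ref{A5} and \ref{F20} apply to them as before.
\end{rmk}

\section{Rational points on two hyperelliptic curves}\label{dioph}
The Galois group of $f_0=4x^5+1$ over $\Q$ is $F_{20}$. So Theorem \ref{image}(3) follows from the next statement.

\begin{thm}\label{overQ}
If $\psi\in\Q\setminus\{0,1\}$ and $f_\psi$ is irreducible over $\Q$, then its Galois group is $S_5$.
\end{thm}

As in \cite[Section 7]{TY}, we reduce this to the curves $Y^2=X^{10}+11X^5-1$ and $Y^2=5(1-X^5)$. We find their rational points without using their Jacobians.

\subsection{Two elliptic curves}

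\begin{lem}\label{elliptic}
Let $E_1:y^2=x(x^2+15x+25)$ and $E_2:y^2=x(x^2+50x+125)$. Then
$$E_1(\Q)=\{O,(0,0),(5,\pm25)\},\qquad E_2(\Q)=\{O,(0,0)\}.$$
\end{lem}
\begin{proof}
We use descent by $2$-isogeny \cite[Chapter III]{ST}. For $E:y^2=x(x^2+Ax+B)$, the coordinate $x$ induces a homomorphism $E(\Q)\to\Q^\times/\Q^{\times2}$. Its image $D(E)$ consists of the squarefree divisors $d$ of $B$ for which $du^4+Au^2v^2+(B/d)v^4$ is a square for some coprime integers $u,v$. The rank $r$ satisfies $2^{r+2}=\#D(E)\,\#D(E')$, where $E':y^2=x(x^2-2Ax+A^2-4B)$.

The curve $E_1'$ is $y^2=x(x^2-30x+125)$. After scaling $x$ by $4$, the curve $E_2'$ is $y^2=x(x^2-25x+125)$. Their real points have $x\ge0$, so $D(E_i')\subset\{1,5\}$.

Next, $D(E_i)\subset\{\pm1,\pm5\}$, and we claim that $-1\notin D(E_i)$. The two quartics for $d=-1$ are
$$-u^4+15u^2v^2-25v^4\quad\text{and}\quad500v^4-(u^2-25v^2)^2 .$$
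If $uv$ is even, both are $3$ modulo $4$. If $uv$ is odd, the first is $5$ modulo $8$ and the second is $20$ modulo $32$. So neither is a square. Thus $\#D(E_i)\le2$, and both ranks are zero.

Both curves have good reduction at $3$, so their torsion subgroups inject into $E_1(\F_3)$ and $E_2(\F_3)$. These groups have orders $4$ and $2$.
\end{proof}

\subsection{Solvable groups}

\begin{prop}\label{genus4}
For $X\in\Q$, the number $X^{10}+11X^5-1$ is not a square.
\end{prop}
\begin{proof}
Suppose that it is. We have
\begin{equation}\label{125}
4(X^{10}+11X^5-1)=(2X^5+11)^2-125 .
\end{equation}
If $X\equiv2\pmod5$, then $2X^5+11\equiv0\pmod{25}$, and \eqref{125} has $5$-adic valuation $3$. Hence $X\not\equiv2\pmod5$.

The polynomial factors as $PQR$, where
\begin{gather*}
P=X^2+X-1,\qquad Q=X^4-3X^3+4X^2-2X+1,\\
R=X^4+2X^3+4X^2+3X+1 .
\end{gather*}
We claim that each factor has even valuation at every prime $p$. This is clear if $p$ divides the denominator of $X$. Otherwise at most one factor is divisible by $p$: for $p\ne5$ the polynomial $PQR$ is separable modulo $p$ by \eqref{125}, and modulo $5$ it is $(X-2)^{10}$. The claim follows. The polynomial $PQR$ has only two real roots, those of $P$, so $Q$ and $R$ are positive. Hence $P$ and $Q$ are non-zero squares.

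Put $s=X-2$ and $x=5s^2/P$. The identity $s^4+3s^2P+P^2=5Q$ gives
$$x(x^2+15x+25)=625\,s^2Q/P^3,$$
which is a square. By Lemma \ref{elliptic}, $x$ is $0$ or $5$, that is, $X$ is $2$ or $1$. The first value was excluded above, and the second gives the non-square $11$.
\end{proof}

\subsection{Square discriminants}
We shall twice use the identity
\begin{equation}\label{fifth}
b^5-a^5=w\,(w^4+5ab\,w^2+5a^2b^2),\qquad w=b-a .
\end{equation}
Put $\varepsilon=(1+\sqrt5)/2$. For $\alpha\in\Z[\varepsilon]$ with conjugate $\alpha'$, put ${\rm N}\alpha=\alpha\alpha'$ and $\delta(\alpha)=(\alpha-\alpha')/\sqrt5\in\Z$. The next argument adapts the descent by which Dirichlet \cite{Di} treated Fermat's equation of exponent five.

\begin{lem}\label{descent}
No $\alpha\in\Z[\varepsilon]$ satisfies both of the following conditions:
\begin{enumerate}
\item ${\rm N}\alpha$ is a fifth power prime to $\delta(\alpha)$;
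\item $\delta(\alpha)=2^i5^jk^5$ for integers $i\ge0$, $j\ge2$ and $k\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take such an $\alpha$ with $|\delta(\alpha)|$ minimal. The conditions show that $\alpha$ and $\alpha'$ are coprime in the principal ideal domain $\Z[\varepsilon]$. So $\alpha=\varepsilon^e\beta^5$ with $0\le e\le4$. Modulo $5$, the element $\beta^5$ is congruent to a rational integer prime to $5$. Hence $5\mid\delta(\varepsilon^e)$. The values of $\delta(\varepsilon^e)$ are $0,1,1,2,3$, so $e=0$.

Put $m=\delta(\beta)$ and $n={\rm N}\beta$. By \eqref{fifth},
$$\delta(\alpha)=5mR,\qquad R=n^2+5nm^2+5m^4 .$$
By (1), $n$ is prime to $5m$. Hence $R$ is odd and prime to $5m$. By (2), $R$ is therefore a fifth power, and $m$ is $2^i5^{j-1}$ times a non-zero fifth power. The element
$$\alpha_1=n+m^2\,\frac{5+\sqrt5}2$$
has ${\rm N}\alpha_1=R$ and $\delta(\alpha_1)=m^2$. It satisfies (1) and (2), since $2j-2\ge2$. If $t$ is the trace of $\beta$, then $4n=t^2-5m^2$, so $16R=t^4+10t^2m^2+5m^4$. Thus $|\delta(\alpha)|\ge\frac{25}{16}|m|^5>m^2$, contradicting minimality.
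\end{proof}

\begin{prop}\label{genus2}
For $X\in\Q\setminus\{1\}$, the number $5(1-X^5)$ is not a square.
\end{prop}
\begin{proof}
Suppose that it is, and write $X=a/b$ in lowest terms with $b>0$. Then $5b(b^5-a^5)$ is a non-zero square.

Suppose first that $5\nmid b$. Then $5(b^5-a^5)$ is a square, so $5$ divides $w=b-a$. By \eqref{fifth}, the positive integer $\Phi=(b^5-a^5)/w$ is divisible by $5$ exactly once, and $\gcd(\Phi,w)=5$. Hence $5\Phi$ is a square. For $x=25(a+b)^2/w^2$ we have
$$x^2+50x+125=2000\,\Phi/w^4,$$
so $x$ is the abscissa of a rational point of $E_2$. Lemma \ref{elliptic} gives $x=0$, that is, $X=-1$. But $10$ is not a square.

Suppose now that $5\mid b$. Then $b=5c^2$ and $b^5-a^5=z^2$ for integers $c\ne0$ and $z$. If $a$ were even, then $c$ would be odd and $z^2\equiv5\pmod8$. So $a$ is prime to $10c$. The element $\alpha=z+25c^5\sqrt5$ has ${\rm N}\alpha=(-a)^5$ and $\delta(\alpha)=50c^5$. This contradicts Lemma \ref{descent}.
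\end{proof}

\begin{proof}[Proof of Theorem \ref{overQ}]
By Proposition \ref{genus2} the discriminant is not a square, so the group is not $A_5$. It remains to show that it is not solvable. By \cite[Theorem 1]{Du}, an irreducible $x^5+ax+b\in\Q[x]$ is solvable if and only if its sextic resolvent
$$(y+2a)^4(y^2+16a^2)-5^5b^4(y+3a)$$
has a rational root. Apply this to $x^5f_\psi(1/x)=x^5-5\psi x+4$, and write such a root as $y=10(t+\psi)$. We obtain
$$5t^4\psi^2+(2t^5+4)\psi+t^6-8t=0 .$$
Since $\psi\ne0$, we have $t\ne0$. The discriminant $16(1+11t^5-t^{10})$ of this quadratic equation for $\psi$ must then be a square. With $X=1/t$, this contradicts Proposition \ref{genus4}.
\end{proof}

\end{document}
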